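\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition} \newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark} \newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Norm inflation for the boson star equation]{Norm inflation and non-existence for the boson star equation above the scaling regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
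The boson star equation in $\R^3$ is $L^2$-critical, and for small mass its conservation laws control the $L^2$ and $H^{1/2}$ norms. It is shown that, nevertheless, norm inflation occurs in $H^s$ for all $0<s<1/6$, and that generic data in these spaces have no local solution in $H^s$. The exponent $1/6$ is optimal. Moreover, in the massless case generic orbits below the critical mass are unbounded in $H^s$ for every $s>0$ other than $1/2$. The proofs rest on a many-body dynamics for solitary waves moving almost at the speed of light.
\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{sect:intro}
\noindent
This paper is concerned with the Cauchy problem for the boson star equation
\begin{equation}\label{eq:bs}
\begin{split}
i\partial_t u&=\sqrt{-\Delta+m^2}\,u-(|x|^{-1}\ast|u|^2)u,\qquad x\in\R^3,\\
u(0)&=\phi\in H^s(\R^3),
\end{split}
\end{equation}
with $m\geq0$. It is the mean-field model of gravitating bosons with relativistic kinetic energy \cite{LY87,ES07}. Regular solutions conserve the mass $M(u)=\|u\|_{L^2}^2$, the momentum $\lb u,-i\nabla u\rb$ and the energy
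\[
E(u)=\frac12\lb u,\sqrt{-\Delta+m^2}\,u\rb-\frac14\int_{\R^3}(|x|^{-1}\ast|u|^2)|u|^2\,dx .
\]
For $m=0$ the equation is invariant under $u\mapsto\lambda^{3/2}u(\lambda t,\lambda x)$, so the critical space is $L^2$. By a theorem of Lenzmann \cite{L07}, \eqref{eq:bs} is locally well-posed in $H^s$ for $s\ge1/2$, higher regularity persists, and there is a critical mass $N_*>0$ below which these solutions are global and bounded in $H^{1/2}$.

Herr and Lenzmann \cite{HL14} asked how little regularity is needed to solve \eqref{eq:bs}. They proved local well-posedness for $s>1/4$, and for all $s>0$ if the data are radial. They also showed that the flow map cannot be $C^3$ for $s<1/4$. This rules out Picard iteration. It does not tell us whether solutions exist and obey $H^s$ bounds down to the scaling exponent, as they do in the radial case. We show that they do not, and that the threshold is $1/6$. Our notion of solution involves no auxiliary space.

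\begin{dfn}\label{dfn:weak}
A \emph{weak solution} on $[0,T]$ is a weakly continuous map $u:[0,T]\to L^2(\R^3)$ with $u(0)=\phi$ which solves \eqref{eq:bs} in the sense of distributions and satisfies $M(u(t))\le M(\phi)$ for all $t$.
\end{dfn}

The nonlinearity then lies in $L^\infty_tH^{-1}$, by Hardy's inequality. The main result is the following.

\begin{thm}\label{thm:ill}
Let $m\ge0$ and $0<s<1/6$.
\begin{enumerate}
\item For every $\gamma>0$ there are a solution $u\in C(\R;H^\infty(\R^3))$ of \eqref{eq:bs} and a time $0<T<\gamma$ such that
\begin{equation}\label{eq:infl}
\|u(0)\|_{H^s}<\gamma,\qquad \|u(T)\|_{H^s}>\gamma^{-1}.
\end{equation}
\item For all $\phi$ in a dense $G_\delta$ subset of $H^s(\R^3)$, there is no $T>0$ for which \eqref{eq:bs} has a weak solution in $L^\infty([0,T];H^s(\R^3))$.
\end{enumerate}
\end{thm}

The solutions in part (1) have arbitrarily small mass. Thus the inflation takes place above scaling, and strictly between two norms which are controlled by conservation laws. Over long times the same mechanism acts at higher regularity.

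\begin{thm}\label{thm:growth}
Let $0<s<1/2$ and $m\ge0$, or let $s>1/2$ and $m=0$.
\begin{enumerate}
\item For every $\gamma>0$ there are a solution $u\in C(\R;H^\infty(\R^3))$ and a time $T>0$ such that \eqref{eq:infl} holds.
\item For all $\phi$ in a dense $G_\delta$ subset of $\{\phi\in H^s:M(\phi)<N_*\}$ there is no weak solution in $L^\infty([0,\infty);H^s)$. In particular, if $s>1/2$, the global solution with datum $\phi$ satisfies
\[
\limsup_{t\to\infty}\|u(t)\|_{H^s}=\infty .
\]
\end{enumerate}
\end{thm}

So for $m=0$ the only norms $H^s$, $s\geq0$, which stay bounded for all small data are those of mass and energy. The following complement shows that the range in Theorem \ref{thm:ill} is optimal up to the endpoint.

\begin{pro}\label{pro:apriori}
Let $m\geq 0$, $s>1/6$ and $A>0$. There are $T,C>0$ such that every $\phi$ with $\|\phi\|_{H^s}\le A$ has a weak solution with $\|u(t)\|_{H^s}\le C\|\phi\|_{H^s}$ on $[0,T]$. Smooth solutions satisfy this bound on $[0,T]$ as long as they exist.
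\end{pro}

We make no claim about existence for all data at $s=0$ or $s=1/6$, nor about uniqueness for all data when $1/6<s\le1/4$.

For power nonlinearities, norm inflation is known from the work of Christ, Colliander and Tao \cite{CCT03}. The first examples of non-existence above scaling for wave equations are due to Lindblad \cite{L93}. For \eqref{eq:bs} we know of no earlier result on inflation or growth of a Sobolev norm of positive order below the critical mass. If $m>0$, small, smooth and localized data scatter up to a phase correction \cite{P14}. Theorem \ref{thm:growth}(1) is an analogue on $\R^3$ of the theorem of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT10} for the cubic NLS on the two-dimensional torus. Generic unbounded orbits were found for the cubic Szeg\H{o} equation in \cite{GG17}, and infinite cascades for the half-wave equation on the line were recently constructed in \cite{C26}.

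The closest earlier work is that of G\'erard, Lenzmann, Pocovnicu and Rapha\"el \cite{GLPR18} on the half-wave equation on the line. From it we take the idea of changing Sobolev norms through the interaction of solitary waves of small mass and almost unit speed. For \eqref{eq:bs}, travelling waves and the motion of one such wave in an external field were studied in \cite{FJL07a,FJL07b}. Two-soliton solutions of the non-relativistic Hartree equation were built in \cite{KMR09}.

Let us describe the mechanism. A travelling wave of mass $\e\ll1$ and frequency $N$ is a thin disc of radius $(\e N)^{-1}$, perpendicular to its direction of motion. To leading order its speed depends on its mass but not on its momentum. Hence $K$ coaxial discs of equal mass keep their distances, while gravity steadily transfers momentum from the front to the rear. With suitable spacing, a leading disc of frequency $KN$ raises $K-1$ discs of much lower frequency to frequency $N$. This multiplies $\|u\|^2_{H^s}$ by about $K^{1-2s}$. The force per unit mass is of order $\e^3N^2$, so the process takes a time of order $\e^{-3}N^{-1}$. For data of fixed size in $H^s$ we have $\e\sim N^{-2s}$, and this time is $N^{6s-1}$.

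The main work is to justify this picture. The process lasts for about $1/\e$ internal periods of a disc, and the limiting force field jumps across each disc. We use localized conservation laws, in the spirit of \cite{MMT02} but in phase space, together with a nonlinear version of Kato's adiabatic corrector \cite{K50}.

Section \ref{sect:eff} derives the effective dynamics. Theorems \ref{thm:ill} and \ref{thm:growth} are deduced from it in Section \ref{sect:ill}. Section \ref{sect:apriori}, which is independent of the others, contains the proof of Proposition \ref{pro:apriori}.

\section{Effective dynamics}\label{sect:eff}
\noindent
We write $x=(z,y)\in\R\times\R^2$ and denote by $\zeta$ the variable dual to $y$. In this section $\nabla$ and $\Delta$ act in $y$. The $L^2$ norm is $\|\cdot\|$, and $\lb\cdot,\cdot\rb$ is antilinear in its first argument. Put $V[\sigma]=|x|^{-1}\ast\sigma$. For $t\in\R$ and functions on $\R^2$ let
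\[
G_t(y)=(t^2+|y|^2)^{-1/2},\qquad B_t(f,g)=\int_{\R^2}(G_t\ast f)\,g\,dy .
\]
Primes on $B_t$ denote derivatives in $t\neq0$. The Hardy--Littlewood--Sobolev inequality and the formula $\widehat G_t=2\pi|\zeta|^{-1}e^{-|t||\zeta|}$ give
\begin{equation}\label{eq:G}
\|G_t\ast f\|_{L^4}\ls\|f\|_{L^{4/3}},\qquad \|(G_t-G_{t'})\ast f\|\le2\pi|t-t'|\,\|f\| .
\end{equation}

\subsection{The planar ground state}
For $p>0$ and $\varphi\in H^1(\R^2;\R)$ let
\[
E_p(\varphi)=\frac1{2p}\|\nabla\varphi\|^2-\frac12B_0(\varphi^2,\varphi^2).
\]
We have $B_0(\varphi^2,\varphi^2)\ls\|\varphi\|^3\|\nabla\varphi\|$. Lieb's rearrangement argument \cite{Li77} therefore shows that $E_1$ attains its minimum $-c_0<0$ on $\{\|\varphi\|=1\}$ at a positive, radially decreasing function $Q$. It is smooth and decays exponentially with its derivatives, see \cite{MVS13}. By scaling, $Q_p(y)=pQ(py)$ minimizes $E_p$, and
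\begin{equation}\label{eq:Qp}
\begin{gathered}
E_p(Q_p)=-c_0p,\qquad \|\nabla Q_p\|^2=2c_0p^2,\\
\Big(-\frac{\Delta}{2p}-G_0\ast Q_p^2+3c_0p\Big)Q_p=0 .
\end{gathered}
\end{equation}
The first inequality below is a radial nondegeneracy statement. Nondegeneracy for Choquard equations with non-Newtonian kernels is the subject of the recent preprints \cite{FLZ26,XZZ26}. The case we need has a short direct proof.

\begin{lem}\label{lem:nondeg}
Let $W=G_0\ast Q^2$, $\mu=3c_0$ and $h=-\frac12\Delta-W+\mu$. For all real radial $a\in H^1(\R^2)$ with $a\perp Q$, and all $\beta\in\R$,
\begin{align}
\lb a,ha\rb-2B_0(Qa,Qa)&\gs\|a\|_{H^1}^2,\label{eq:nd1}\\
\tfrac12\|\nabla(a-\beta Q)\|^2+\lb a,(\mu-W)a\rb&\gs\|a\|_{H^1}^2+\beta^2.\label{eq:nd2}
\end{align}
\end{lem}

\begin{proof}
Both forms are compact perturbations of coercive forms, so it suffices to prove that they are positive definite. We have $E_p(\varphi)+c_0p\ge0$ for $\|\varphi\|=1$. Expanding to second order along $p=1+t\beta$, $\varphi=(1-t^2\|a\|^2)^{1/2}Q+ta$ gives
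\[
\tfrac12\|\nabla(a-\beta Q)\|^2+\lb a,(\mu-W)a\rb\ge2B_0(Qa,Qa).
\]
As $B_0$ is positive definite, this proves \eqref{eq:nd2}. It also shows that the form in \eqref{eq:nd1} is nonnegative. It remains to exclude null vectors.

{\it Step 1.} Let $\rho=Q^2$ and $\sigma_r=\rho\,(1_{|y|<r}-\int_{|y|<r}\rho)$. We claim that
\begin{equation}\label{eq:corr}
B_0(\sigma_r,\sigma_{r'})\ge0\qquad\text{for all }r,r'>0.
\end{equation}
For radial $\sigma$ put $\sigma^\flat(t)=\int\sigma(t,y_2)\,dy_2$. Plancherel's theorem gives $B_0(\sigma,\tilde\sigma)=\pi\int\sigma^\flat\tilde\sigma^\flat dt$. The function $(\rho1_{|y|<r})^\flat$ is nonincreasing in $|t|$ and vanishes for $|t|\geq r$. On the other hand,
\[
(\rho1_{|y|>r})^\flat(t)=2\int_r^\infty\frac{\rho(l)\,l\,dl}{\sqrt{l^2-t^2}}
\]
increases with $|t|$ for $|t|<r$. Hence $\gamma_r=\sigma_r^\flat/\rho^\flat$ is nonincreasing in $|t|$. The same is true of $\rho^\flat$, and $\int\gamma_r\rho^\flat=0$. Chebyshev's inequality for monotone functions therefore gives $\int\gamma_r(\rho^\flat)^2\ge0$. A second application, with the measure $(\rho^\flat)^2dt$, gives $\int\gamma_r\gamma_{r'}(\rho^\flat)^2\ge0$. This is \eqref{eq:corr}.

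{\it Step 2.} Suppose that $a=Qg\neq0$ is a null vector. We have $\int\rho g=0$ and $\lb a,ha\rb=\frac12\int\rho|\nabla g|^2$. Let $\tilde g$ be the radial function with $\tilde g'=-|g'|$ and $\int\rho\tilde g=0$. If $g'$ has compact support in $(0,\infty)$, then $\rho g=-\int_0^\infty g'(r)\sigma_r\,dr$, and \eqref{eq:corr} yields
\[
B_0(\rho\tilde g,\rho\tilde g)\ge B_0(\rho g,\rho g).
\]
In general, this inequality and $Q\tilde g\in H^1$ follow by truncating $g'$, since $h$ is $H^1$-coercive on the orthogonal complement of its ground state $Q$. Thus $\tilde a=Q\tilde g$ is also a null vector. So $L_+\tilde a=\kappa Q$ for some $\kappa\in\R$, where $L_+a=ha-2Q\,G_0\ast(Qa)$.

Now $L_+Q=-2WQ$. By scaling, $\Lambda Q=\frac32Q+y\cdot\nabla Q$ satisfies $L_+\Lambda Q=-2\mu Q$, and $\lb Q,\Lambda Q\rb=\frac12$. Testing the equation for $\tilde a$ with $\Lambda Q$ gives $\kappa=0$. Testing it with $Q$ then gives $\int\rho W\tilde g=0$. But $W$ and $\tilde g$ are nonincreasing and nonconstant, and $\int\rho\tilde g=0$. Hence $\int\rho W\tilde g>0$, a contradiction.
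\end{proof}

\subsection{Chains of discs}
Fix $K\geq2$ and a compact interval in $(0,\infty)$, in which all momenta $p_j$ will lie. For $q=(z_1,\dots,z_K,p_1,\dots,p_K)$ and $\varphi=(\varphi_1,\dots,\varphi_K)$ set
\[
F(q,\varphi)=\sum_jE_{p_j}(\varphi_j)-\sum_{i<j}B_{z_i-z_j}(\varphi_i^2,\varphi_j^2).
\]

\begin{lem}\label{lem:chain}
There is $L_0\geq10$ with the following property. If $L:=\min_{i\ne j}|z_i-z_j|> L_0$, there are real radial $\psi_j\in H^2(\R^2)$ with $\|\psi_j\|=1$ and numbers $\mu_j$, all smooth in $q$, such that $\|\psi_j-Q_{p_j}\|_{H^2}\ls L^{-3}$ and
\begin{equation}\label{eq:psi}
h_j\psi_j=0,\quad\text{where}\quad h_j=-\frac{\Delta}{2p_j}-W_j+\mu_j,\quad W_j=\sum_{i=1}^KG_{z_j-z_i}\ast\psi_i^2 .
\end{equation}
Moreover, $\psi_j\ge c_1>0$ for $|y|\le2$. For real radial $a_j\perp\psi_j$ and $\beta\in\R$,
\begin{gather}
\cL(a,a):=\sum_j\lb a_j,h_ja_j\rb-2\sum_{i,j}B_{z_i-z_j}(\psi_ia_i,\psi_ja_j)\gs\sum_j\|a_j\|_{H^1}^2,\label{eq:c1}\\
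\frac1{2p_j}\|\nabla(a_j-\beta\psi_j)\|^2+\lb a_j,(\mu_j-W_j)a_j\rb\gs\|a_j\|_{H^1}^2+\beta^2.\label{eq:c2}
\end{gather}
\end{lem}

\begin{proof}
Without the terms $i\neq j$, the equations and constraints are solved by $(Q_{p_j},3c_0p_j)$. Their linearization, as a map $H^2_{rad}\times\R\to L^2_{rad}\times\R$, is Fredholm of index zero. It is injective by \eqref{eq:nd1} and scaling. In the terms $i\ne j$ we replace $G_t$ by $G_t-|t|^{-1}$, which only shifts $\mu_j$. Since
\[
\big|G_t(y)-|t|^{-1}\big|\le\min\{|t|^{-1},|y|^2|t|^{-3}\},
\]
these terms are then $O(L^{-1})$ in $C^1$ on bounded sets, and $O(L^{-3})$ at $(Q_{p_j})_j$. The implicit function theorem provides $\psi_j$ and $\mu_j$. The remaining claims follow by perturbation from Lemma \ref{lem:nondeg} and $Q>0$.
\end{proof}

We call such $q$ \emph{admissible} and put $\cE(q)=F(q,\psi(q))$. Derivatives of $F$ are denoted by subscripts and evaluated at $(q,\psi(q))$. By \eqref{eq:psi}, the gradient of $\cE$ is $F_q$. The effective dynamics is
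\begin{equation}\label{eq:ode}
\dot z_j=F_{p_j}=-\frac{\|\nabla\psi_j\|^2}{2p_j^2},\qquad
\dot p_j=-F_{z_j}=\sum_{i\ne j}B'_{z_j-z_i}(\psi_j^2,\psi_i^2).
\end{equation}
We abbreviate this as $\dot q=JF_q$, with $J$ antisymmetric. It conserves $\cE$ and $\sum_jp_j$.

Next we rescale \eqref{eq:bs}. For $0<\e<1$ and $\lambda>0$, the function
\begin{equation}\label{eq:scale}
U(t,x)=\e^{1/2}\lambda^{3/2}\,u\big(\e^2\lambda t,\lambda(z-t),\lambda y\big)
\end{equation}
solves \eqref{eq:bs} if and only if $u(\tau,x)$ solves
\begin{equation}\label{eq:resc}
i\e\partial_\tau u=ku-Vu,\qquad V=V[|u|^2].
\end{equation}
Here $k$ is a Fourier multiplier. We write $p$ both for $-i\e\partial_z$ and for its symbol, and set $m_\e=m/\lambda$. Then
\[
k=\frac{\omega-p}{\e^2}=\frac{|\zeta|^2+m_\e^2}{\omega+p},\qquad\omega=\sqrt{p^2+\e^2(|\zeta|^2+m_\e^2)} .
\]
The flow of \eqref{eq:resc} conserves $\|u\|^2$, $\lb u,pu\rb$ and
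\[
\cH(u)=\lb u,ku\rb-\frac12\int V[|u|^2]\,|u|^2\,dx.
\]
Fix a function $f$ on $\R$ with $\widehat f\in C_c^\infty$ and $\|f\|=1$.

\begin{pro}\label{pro:eff}
Let $q(\tau)$, $0\le\tau\le\tau_0$, be an admissible solution of \eqref{eq:ode}, and assume that $m_\e\to0$ as $\e\to0$. Let $u$ solve \eqref{eq:resc} with
\begin{equation}\label{eq:data}
u(0)=\sum_{j=1}^Ke^{ip_j(0)z/\e}\,\e^{-1/4}f\Big(\frac{z-z_j(0)}{\sqrt\e}\Big)\,\psi_j^\e(y),
\end{equation}
where $\psi_j^\e$ is the part of $\psi_j(q(0))$ with frequencies $|\zeta|\le\e^{-1/2}$. Then, for all $\theta\in C_c^\infty(0,\infty)$ and $\tau\in[0,\tau_0]$,
\[
\lim_{\e\to0}\,\lb u(\tau),\theta(p)u(\tau)\rb=\sum_{j=1}^K\theta(p_j(\tau)).
\]
\end{pro}

For small $\e$ we have $M(U)=\e\|u\|^2<N_*$. Hence $u$ is global and smooth, and by uniqueness it is radial in $y$. From \eqref{eq:data}, \eqref{eq:G} and the conservation laws we obtain, for all $\tau\in[0,\tau_0]$,
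\begin{equation}\label{eq:cons}
\|u\|^2=K+o(1),\quad\lb u,pu\rb=\sum_jp_j+o(1),\quad\cH(u)=\cE(q)+o(1).
\end{equation}
The rest of this section proves Proposition \ref{pro:eff}. Constants may depend on the trajectory $q$, but not on $\e$.

\subsection{Localization in phase space}
We use the norms
\[
\|v\|_X^2=\lb v,(1+k+\omega)v\rb,\qquad\|\sigma\|_*=\|\sigma\|_{L^1_z(L^1_y\cap L^2_y)} .
\]
Since $|\zeta|^2\le2k\omega$, the space $X$ embeds into $L^2_zH^{1/2}_y\subset L^2_zL^4_y$, uniformly in $\e$. Together with \eqref{eq:G}, this gives
\begin{equation}\label{eq:V}
\|\overline vv'\|_*\ls\|v\|_X\|v'\|_X,\qquad
\|V[\sigma]\|_{L^\infty_zL^4_y}+\|\partial_zV[\sigma]\|_{L^\infty_zL^2_y}\ls\|\sigma\|_* .
\end{equation}

Let $\mathcal S$ be the class of symbols $b(z,p)$ which are a constant plus a function in $C_c^\infty(\R\times(0,\infty))$. We write $b^w=b^w(z,-i\e\partial_z)$ for the Weyl quantization. For $b,\tilde b\in\mathcal S$,
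\begin{equation}\label{eq:calc}
\begin{aligned}
&b^w=O(1),\qquad b^w\tilde b^w=(b\tilde b)^w+O(\e)&&\text{as maps }X\to X,\\
&\tfrac i\e[k,b^w]=(\partial_pk\,\partial_zb)^w+O(\e)=O(1)&&\text{as maps }X\to X^* .
\end{aligned}
\end{equation}
The product rule also holds from $X$ to $X^*$ if one factor is $k$ or $\partial_pk$ times a compactly supported symbol in $\mathcal S$. All this is the one-dimensional semiclassical calculus \cite[Chapter 4]{Z12}, applied for each fixed $\zeta$. Indeed, for $p$ in a compact subset of $(0,\infty)$ we have $1+k+\omega\sim1+k(1,\zeta)$ and $|\partial_p^nk|\ls_n k(1,\zeta)$. For all other $p$ the two weights agree up to a factor $O(\e^{-2}\lb p\rb)$. This loss is harmless, since a compactly supported symbol acts as $O(\e^\infty\lb p\rb^{-\infty})$ on frequencies away from its support.

The kernel of a compactly supported $b^w$ is $O(\e^{-1}\lb(z-z')/\e\rb^{-3})$. Hence \eqref{eq:V} and Schur's test show that
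\begin{equation}\label{eq:comm}
|\lb v,[b^w,V[\sigma]]v'\rb|\ls\e\|\sigma\|_*\|v\|_X\|v'\|_X
\end{equation}
for $b\in\mathcal S$. By \eqref{eq:V}, the same is true for $b=b_0(z)+b_1(z)p$ with $b_0,b_1\in C_c^\infty(\R)$.

Let $0<\delta<\frac14\min\{1,\min_{j,\tau} p_j\}$; it will be fixed in Lemma \ref{lem:coer}. Choose $\chi\in C_c^\infty((-1,1)^2;[0,1])$, equal to $1$ on $[-\frac12,\frac12]^2$, such that $\sqrt{1-\chi^2}$ is smooth. Define
\[
\chi_j=\chi\Big(\frac{z-z_j(\tau)}\delta,\frac{p-p_j(\tau)}\delta\Big),\qquad\chi_0=\Big(1-\sum_{j=1}^K\chi_j^2\Big)^{1/2},\qquad u_j=\chi_j^wu .
\]
Unless indicated otherwise, indices run from $1$ to $K$. We decompose
\[
u_j=f_j(z)\psi_j(y)+r_j,\qquad r_j(z,\cdot)\perp\psi_j,\qquad a_j=\Re\int\overline{f_j}\,r_j\,dz .
\]
Thus $a_j$ is real, radial and orthogonal to $\psi_j$. Writing $\lb b\rb_u=\lb u,b^wu\rb$, we put
\[
n_j=\lb\chi_j^2\rb_u-1,\qquad Z_j=\lb\chi_j^2(z-z_j)\rb_u,\qquad P_j=\lb\chi_j^2(p-p_j)\rb_u,
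\]
and $\eta=(Z_1,\dots,Z_K,P_1,\dots,P_K)$. The thickness of the discs is measured by
\[
d_z^2=\sum_j\|(z-z_j)f_j\|^2,\qquad\vartheta_j=\iint|z-z'|\,|f_j(z)|^2|f_j(z')|^2\,dz\,dz',
\]
and the distance from $u$ to the chain by
\[
d^2=\|u_0\|_X^2+d_z^2+\sum_j\big(\|r_j\|_X^2+\|(p-p_j)f_j\|^2+\vartheta_j+|n_j|\big).
\]
The function $d$ is continuous in $\tau$, and $d(0)\to0$ by \eqref{eq:data}. We shall prove that $d\to0$ uniformly on $[0,\tau_0]$.

From now on we consider times at which $d\le1$. The symbol $o(1)$ refers to $\e\to0$ with $\delta$ fixed, and is uniform over such times. Up to errors $O(\e^\infty)$, we may regard $u_j,f_j,r_j$ as supported in $|z-z_j|\le\delta$, or as having frequencies in $|p-p_j|\le\delta$, whichever is convenient.

By \eqref{eq:calc} we have $u=\sum_{j=0}^K\chi_j^wu_j+O(\e\|u\|_X)$ in $X$. Since $\|f_j\psi_j\|_X\ls\|u\|$, it follows that $\|u\|_X\ls1$. The same identity shows that
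\begin{equation}\label{eq:loc}
\|b^wu\|_X\ls_b d+\e\quad\text{if }b\in\mathcal S\text{ vanishes near all points }(z_j,p_j).
\end{equation}
To see this, write $b\chi_j=b_1(z-z_j)+b_2(p-p_j)$ with compactly supported $b_1,b_2$. Next, \eqref{eq:calc} and \eqref{eq:comm} give the localization formulas
\begin{equation}\label{eq:ims}
\begin{aligned}
\lb u,ku\rb&=\sum_{j=0}^K\lb u_j,ku_j\rb+O(\e),\\
\int V[\sigma]|u|^2&=\sum_{j=0}^K\int V[\sigma]|u_j|^2+O(\e\|\sigma\|_*).
\end{aligned}
\end{equation}
The first one also holds with $k$ replaced by $1$, by $p$, by $\theta(p)$, or by a bounded function of $x$ which is Lipschitz in $z$.

Finally, we record some consequences of the definitions. They hold up to $o(1)$, with constants independent of $\delta$:
\begin{equation}\label{eq:mom}
\begin{gathered}
\|f_j\|^2=1+O(d^2),\qquad\|a_j\|=O(d),\\
Z_j=\lb f_j,(z-z_j)f_j\rb+O(\delta d^2),\qquad P_j=\lb f_j,(p-p_j)f_j\rb+O(\delta d^2),\\
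\rho_j:=\int|u_j|^2dz=\psi_j^2+2\psi_ja_j+O(d^2)\quad\text{in }L^1_y\cap L^2_y,\\
\int(z-z_j)|u_j|^2dz=Z_j\psi_j^2+O(d_zd+\delta d^2)\quad\text{in }L^1_y,\\
\|(z-z_j)u_j\|^2=O(d_z^2+\delta d^2).
\end{gathered}
\end{equation}
The functions $\psi_j$ and $\dot\psi_j=\frac{d}{d\tau}\psi_j(q(\tau))$ range over a compact subset of $H^2$. Therefore, when $k$ or $\partial_pk$ acts on one of them and $|p-p_j|\le\delta$, we may replace $k$ by $-\Delta/(2p)$, with an error $o(1)$ in $L^2_y$.

\subsection{Modulation equations}
In this subsection constants may depend on $\delta$, and $A\doteq B$ means $|A-B|\le Cd^2+o(1)$. We first show that the force of a disc on itself drops out to this accuracy.

\begin{lem}\label{lem:force}
Let $b=\chi_j^2\alpha$, where $\alpha=\alpha_0+\alpha_1(z-z_j)+\alpha_2(p-p_j)$ with real constants $\alpha_0,\alpha_1,\alpha_2$. Then
\[
\lb u,\tfrac i\e[b^w,V]u\rb\doteq\alpha_2\sum_{i\ne j}\iint B'_{z-z'}\big(|u_j(z)|^2,|u_i(z')|^2\big)\,dz\,dz' .
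\]
\end{lem}

\begin{proof}
Let $\kappa_i(z)$ be a smooth cutoff to $|z-z_i|\le3\delta$, equal to $1$ on the slab $S_i=\{|z-z_i|\le2\delta\}$. The symbol $c=b-\kappa_j\alpha$ vanishes wherever $|z-z_i|,|p-p_i|\le\delta/2$ for some $i$. Let $g_i$ be defined like $u_i$, but with $\delta/10$ in place of $\delta$. After a change of size $O(\e^\infty)$, its frequencies lie in $|p-p_i|\le\delta/10$. By \eqref{eq:loc}, $u=\sum_ig_i+w$ with $\|w\|_X\ls d+\e$.

Insert this decomposition into the quartic expression
\[
\lb u,\tfrac i\e[c^w,V[\overline uu]]u\rb.
\]
By \eqref{eq:comm}, the terms with at least two factors $w$ are $\doteq0$. The remaining terms are $O(\e^\infty)$, for the following reasons.
\begin{itemize}
\item We have $c^wg_i=O(\e^\infty)$ in $L^2$. This handles all terms in which neither outer factor is $w$.
\item We have $\|\overline{g_i}g_l\|_*=O(\e^\infty)$ for $i\ne l$. So if an outer factor is $w$, only the potentials $V[|g_i|^2]$ matter.
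\item The function $V[|g_i|^2]g_l$ has frequencies in $|p-p_l|\le3\delta/10$ and is negligible for $|z-z_l|\ge\delta/10$. Hence $c^w(V[|g_i|^2]g_l)=O(\e^\infty)$ in $L^2$.
\end{itemize}
We may therefore replace $b$ by $\kappa_j\alpha$, and obtain
\[
\lb u,\tfrac i\e[b^w,V]u\rb\doteq\alpha_2\int\kappa_j|u|^2\,\partial_zV[|u|^2]\,dx .
\]
The part of $|u|^2$ outside $\bigcup_iS_i$ has $\|\cdot\|_*$-norm $\doteq0$, and can be discarded by \eqref{eq:V}. The interaction of $S_j$ with itself vanishes, because $\partial_z|x|^{-1}$ is odd. What remains is the integral of $|u(x)|^2|u(x')|^2$ against the kernel $\alpha_2\sum_{i\neq j}\kappa_j(z)\kappa_i(z')\partial_z|x-x'|^{-1}$, which is bounded with all its derivatives. Now apply the localization formula in both variables. The terms containing $u_0$ are $\doteq0$.
\end{proof}

The adiabatic corrector is
\[
\Gamma=2\sum_j\Im\int\overline{f_j}\,\gamma_j\,dz,\qquad\gamma_j(z)=\lb\dot\psi_j,u_j(z,\cdot)\rb .
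\]
Since $\dot\psi_j\perp\psi_j$, we have $\|\gamma_j\|\ls d$ and $|\Gamma|\ls1$. The functionals $F_{q\varphi}a$ and $\cL(a,\dot\psi)$ used below are bounded for $a\in L^2$, because $\psi,\dot\psi\in H^2$.

\begin{lem}\label{lem:mod}
We have $|\dot\eta|\ls d+o(1)$, and
\[
\dot n_j\doteq0,\qquad\sum_j\dot P_j\doteq0,\qquad\frac d{d\tau}\big(F_q\cdot\eta+\e\Gamma\big)\doteq0 .
\]
\end{lem}

\begin{proof}
{\it Step 1.} For $b$ as in Lemma \ref{lem:force}, equations \eqref{eq:resc} and \eqref{eq:calc} give
\[
\frac d{d\tau}\lb b\rb_u=\lb\partial_\tau b+\partial_pk\,\partial_zb\rb_u+\lb u,\tfrac i\e[b^w,V]u\rb+O(\e).
\]
If a derivative falls on $\chi_j$, the resulting symbol vanishes near all points $(z_i,p_i)$. Insert a cutoff with the same property on both sides of it. Then \eqref{eq:loc} shows that its contribution is $\doteq0$. Hence $\dot n_j\doteq0$. Next we use $u_j=f_j\psi_j+r_j$, Taylor's formula at $p=p_j$, and \eqref{eq:mom}:
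\[
\dot Z_j+\dot z_j\doteq\lb u_j,\partial_pk\,u_j\rb\doteq-\frac{\|\nabla\psi_j\|^2}{2p_j^2}+\frac{\|\nabla\psi_j\|^2}{p_j^3}P_j+\frac{\lb\Delta\psi_j,a_j\rb}{p_j^2}.
\]
Similarly, Lemma \ref{lem:force} and Taylor's formula at $t=z_j-z_i$ give
\begin{align*}
\dot P_j+\dot p_j\doteq\sum_{i\ne j}\Big[&B_t'(\psi_j^2,\psi_i^2)+(Z_j-Z_i)B_t''(\psi_j^2,\psi_i^2)\\
&+2B_t'(\psi_ja_j,\psi_i^2)+2B_t'(\psi_j^2,\psi_ia_i)\Big]_{t=z_j-z_i}.
\end{align*}
In view of \eqref{eq:ode}, these two relations say that
\begin{equation}\label{eq:eta}
\dot\eta\doteq J(F_{qq}\eta+F_{q\varphi}a).
\end{equation}
This proves the bound on $\dot\eta$. It also proves $\sum_j\dot P_j\doteq0$, since $\sum_j\partial_{z_j}F$ vanishes identically in $(q,\varphi)$.

We have $F_q\cdot Jv=-\dot q\cdot v$ for every vector $v$. Hence the terms with $F_{qq}$ cancel in
\[
\frac d{d\tau}(F_q\cdot\eta)=F_{qq}(\eta,\dot q)+F_{q\varphi}(\eta,\dot\psi)+F_q\cdot\dot\eta\doteq F_{q\varphi}(\eta,\dot\psi)-F_{q\varphi}(\dot q,a).
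\]
Differentiating \eqref{eq:psi} in $\tau$ and testing with $a_j\perp\psi_j$ gives $F_{q\varphi}(\dot q,a)+2\cL(a,\dot\psi)=0$. Therefore
\begin{equation}\label{eq:lin}
\frac d{d\tau}(F_q\cdot\eta)\doteq F_{q\varphi}(\eta,\dot\psi)+2\cL(a,\dot\psi).
\end{equation}

{\it Step 2.} The right side of \eqref{eq:lin} is only $O(d)$. We show that $\e\dot\Gamma$ cancels it. By \eqref{eq:calc} and \eqref{eq:comm}, $i\e\partial_\tau u_j=(k-V)u_j+O(\e)$ in $X^*$. Consequently
\begin{equation}\label{eq:Gamma}
\e\dot\Gamma=2\sum_j\Re\big\lb(k-V+\mu_j)u_j,\ \gamma_j\psi_j-f_j\dot\psi_j\big\rb+O(\e).
\end{equation}
Here $\mu_j$ could be inserted because $\Re\lb u_j,\gamma_j\psi_j-f_j\dot\psi_j\rb=0$. By \eqref{eq:ims} and \eqref{eq:V}, we may replace $V$ by $\sum_{i=1}^KV[|u_i|^2]$.

Consider the pairing with $\gamma_j\psi_j=O(d)$. In it we may replace every $u_i$ by $f_i\psi_i$, and then $k$ by $-\Delta/(2p_j)$. By \eqref{eq:G}, the potential $\sum_iV[|f_i|^2\psi_i^2](z,\cdot)$ differs from $W_j$ by $O(|z-z_j|+d)+o(1)$ in $L^2_y+L^4_y$. So this pairing is $\doteq\lb f_jh_j\psi_j,\gamma_j\psi_j\rb=0$.

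For the pairing with $f_j\dot\psi_j$ we find, as in Step 1,
\[
\Re\lb(k+\mu_j)u_j,f_j\dot\psi_j\rb\doteq\Big\lb\psi_j+a_j,\Big(\mu_j-\frac\Delta{2p_j}\Big)\dot\psi_j\Big\rb-\frac{P_j}{2p_j^2}\lb\nabla\psi_j,\nabla\dot\psi_j\rb .
\]
The potential term is $\sum_i\iint B_{z-z'}(\sigma(z),|u_i(z')|^2)\,dz\,dz'$, where
\[
\sigma=\Re(\overline{u_j}f_j)\dot\psi_j,\qquad\int\sigma\,dz=(\|f_j\|^2\psi_j+a_j)\dot\psi_j .
\]
For $i\ne j$ we use Taylor's formula again. For $i=j$ we replace $B_{z-z'}$ by $B_0$. The $L^2_y$ norms of $\sigma(z)$ and $|u_j(z)|^2$ are both $\ls|f_j(z)|^2+\|r_j(z)\|_{L^4}^2$. So by \eqref{eq:G} this replacement costs $O(\vartheta_j+\|r_j\|_X^2)+o(1)\doteq0$. We obtain
\begin{align*}
\Re\lb Vu_j,f_j\dot\psi_j\rb\doteq{}&\lb\psi_j+a_j,W_j\dot\psi_j\rb+2\sum_iB_{z_j-z_i}(\psi_j\dot\psi_j,\psi_ia_i)\\
&+\sum_{i\ne j}(Z_j-Z_i)B'_{z_j-z_i}(\psi_j\dot\psi_j,\psi_i^2).
\end{align*}
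We insert both expansions into \eqref{eq:Gamma} and use $h_j\psi_j=0$. The result is
\[
\e\dot\Gamma\doteq-2\cL(a,\dot\psi)-F_{q\varphi}(\eta,\dot\psi),
\]
which together with \eqref{eq:lin} completes the proof.
\end{proof}

\subsection{Coercivity and proof of Proposition \ref{pro:eff}}
The conservation laws control $d$ in terms of the quantities in Lemma \ref{lem:mod}.

\begin{lem}\label{lem:coer}
If $\delta$ and $d_*>0$ are small enough, then $d\le d_*$ implies
\[
d^2\ls|F_q\cdot\eta|+|\eta|^2+\sum_j|n_j|+\Big|\sum_jP_j\Big|+o(1).
\]
\end{lem}

\begin{proof}
In this proof the constants are independent of $\delta$, and we omit errors $o(1)$. Put $\mathcal N=\sum_j|n_j|+|\sum_jP_j|$. By \eqref{eq:ims},
\[
\cH(u)=\sum_{j=0}^K\lb u_j,ku_j\rb-\frac12\sum_{i,j=0}^K\int V[|u_i|^2]\,|u_j|^2=\cH_0+\cH_1,
\]
where $\cH_0$ collects the terms containing $u_0$.

{\it Step 1: the exterior part.} By \eqref{eq:cons},
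\[
\|u_0\|^2=-\sum_jn_j,\qquad\lb u_0,pu_0\rb=-\sum_j(P_j+p_jn_j).
\]
As $\omega=p+\e^2k$, it follows that $\|u_0\|_X^2\le2\lb u_0,ku_0\rb+C\mathcal N$. Moreover, $|u_j|^2\le2|f_j|^2\psi_j^2+2|r_j|^2$, and $V[|f_j|^2\psi_j^2]$ is bounded. Hence
\begin{equation}\label{eq:H0}
\cH_0\ge\tfrac12\|u_0\|_X^2-C\mathcal N-Cd^4 .
\end{equation}

{\it Step 2: expansion of $\cH_1$.} Let $\Theta_j=B_0(\rho_j,\rho_j)-\int V[|u_j|^2]|u_j|^2$. We expand the terms $i\ne j$ by Taylor's formula and \eqref{eq:mom}. The potential part of $\cH_1$ becomes
\[
-\frac12\sum_{i,j}B_{z_i-z_j}(\rho_i,\rho_j)+\frac12\sum_j\Theta_j+\sum_jF_{z_j}Z_j+O(d_zd+\delta d^2).
\]
By \eqref{eq:psi}, $\cE+\sum_j\mu_j=\frac12\sum_{i,j}B_{z_i-z_j}(\psi_i^2,\psi_j^2)$. So the first term in the last display equals
\[
\cE+\sum_j\lb u_j,(\mu_j-W_j)u_j\rb-2\sum_{i,j}B_{z_i-z_j}(\psi_ia_i,\psi_ja_j)+O(\mathcal N+d^3).
\]
For the kinetic part, put
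\[
\beta_j=\frac{p-p_j}{p_j}f_j,\qquad v_j=u_j-\frac p{p_j}f_j\psi_j=r_j-\beta_j\psi_j .
\]
In the difference $\lb u_j,ku_j\rb-\lb v_j,kv_j\rb$, the operator $k$ can always be made to act on $\psi_j$. Hence this difference equals
\[
-\frac1{p_j}\Re\lb f_j\Delta\psi_j,u_j\rb-\frac{\|\nabla\psi_j\|^2}{2p_j^2}\lb f_j,pf_j\rb .
\]
Using $h_j\psi_j=0$, we infer that
\[
\lb u_j,(k+\mu_j-W_j)u_j\rb=\lb v_j,kv_j\rb+\lb r_j,(\mu_j-W_j)r_j\rb+F_{p_j}P_j+O(\delta d^2).
\]

Let $e_j=f_j/\|f_j\|$ and $\tilde a_j=\Re\int\overline{e_j}r_j\,dz$. For a large constant $C_1$ define
\[
\mathcal R(v)=\sum_j\Big(\lb r_j,(\mu_j-W_j)r_j\rb+C_1|\lb e_j,\beta_j\rb|^2\Big)-2\sum_{i,j}B_{z_i-z_j}(\psi_i\tilde a_i,\psi_j\tilde a_j).
\]
By \eqref{eq:mom}, $\|\tilde a_j-a_j\|\ls d^3$ and $|\lb e_j,\beta_j\rb|\ls|P_j|+\delta d^2$. Altogether,
\begin{equation}\label{eq:H1}
\begin{split}
\cH_1={}&\cE+F_q\cdot\eta+\sum_j\lb v_j,kv_j\rb+\mathcal R(v)+\frac12\sum_j\Theta_j\\
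&+O(\mathcal N+|\eta|^2+d_zd+\delta d^2+d^3).
\end{split}
\end{equation}

{\it Step 3: the quadratic form.} Freeze the unit vectors $e_j$. Any $v_j\in L^2(\R^3)$ which is radial in $y$ has a unique decomposition $r_j-\beta_j\psi_j$ with $r_j(z,\cdot)\perp\psi_j$. So $\mathcal R$ is a real quadratic form on all such $v$, and it is bounded on $L^2$. We claim that
\begin{equation}\label{eq:quad}
\sum_j\frac1{2p_j}\|\nabla v_j\|^2+\mathcal R(v)\ge c\|v\|^2 .
\end{equation}
Expand $v_j$ in an orthonormal basis of $L^2_z$ whose first element is $e_j$, and split each coefficient into its real and imaginary parts. The real parts of the first coefficients are $\tilde a_j-\Re\lb e_j,\beta_j\rb\psi_j$. They are controlled by \eqref{eq:c1} and the Cauchy--Schwarz inequality if $C_1$ is large. All other parts are absent from the last sum in $\mathcal R$, and are controlled by \eqref{eq:c2}. This proves \eqref{eq:quad}.

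We return to the actual $v$ and split $v=v'+v''$ according to $|\zeta|\le R$ and $|\zeta|>R$. Let $|p-p_j|\le\delta$ and let $\e$ be small. Then $k\ge|\zeta|^2/(2p_j)-C\delta R^2$ for $|\zeta|\le R$, and by monotonicity $k\ge c'R^2$ for $|\zeta|>R$. Applying \eqref{eq:quad} to $v'$, we see that $\sum_j\lb v_j,kv_j\rb+\mathcal R(v)$ is at least
\[
(c-C\delta R^2)\|v'\|^2+(c'R^2-C)\|v''\|^2-C\|v'\|\|v''\|\ge\frac c2\|v\|^2,
\]
if we choose first $R$ large and then $\delta$ small. Since $\mathcal R$ is bounded on $L^2$, and $\omega\ls1+k$ for $|p-p_j|\le\delta$, this implies
\begin{equation}\label{eq:quad2}
\sum_j\lb v_j,kv_j\rb+\mathcal R(v)\gs\sum_j\|v_j\|_X^2\gs\sum_j\big(\|r_j\|_X^2+\|(p-p_j)f_j\|^2\big).
\end{equation}

{\it Step 4: the thickness.} The quantity $\Theta_j$ is the integral of $|u_j(x)|^2|u_j(x')|^2$ against $(G_0-G_t)(y-y')$, where $t=z-z'$. This kernel is nonnegative, and it is at least $1/(4|t|)$ for $|y-y'|\le|t|$.

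Call $z$ good if $\|r_j(z,\cdot)\|\le\frac{c_1}2|f_j(z)|$. For good $z$ we have $|u_j(z,y)|\ge\frac{c_1}2|f_j(z)|$ on $\{|y|\le2\}$, outside a set of measure at most $1$. So if $z,z'$ are good and $|y_0|\le1$, then
\[
\int|u_j(z,y)|^2|u_j(z',y+y_0)|^2dy\ge(\pi-2)(c_1/2)^4|f_j(z)|^2|f_j(z')|^2 .
\]
We integrate this over $|y_0|\le|t|\le2\delta$. The integral of $|f_j|^2$ over the other values of $z$ is $O(\|r_j\|^2)$. Hence
\begin{equation}\label{eq:thick}
\Theta_j\ge c\vartheta_j-C\delta d^2 .
\end{equation}
Finally, the identity
\begin{align*}
\|f_j\|^2\|(z-z_j)f_j\|^2={}&\frac12\iint|z-z'|^2|f_j(z)|^2|f_j(z')|^2\,dz\,dz'\\
&+\lb f_j,(z-z_j)f_j\rb^2
\end{align*}
shows that $d_z^2\ls\delta d^2+|\eta|^2$.

We now combine \eqref{eq:H0}, \eqref{eq:H1}, \eqref{eq:quad2} and \eqref{eq:thick} with $\cH(u)=\cE+o(1)$. This gives
\[
d^2\ls|F_q\cdot\eta|+\mathcal N+|\eta|^2+|\eta|d+(\sqrt\delta+d)d^2,
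\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:eff}]
Fix $\delta$ and $d_*$ as in Lemma \ref{lem:coer}. As long as $d\le d_*$, we integrate the relations of Lemma \ref{lem:mod} and insert them into Lemma \ref{lem:coer}. Since $d(0)=o(1)$ and $\e\Gamma=o(1)$, we get
\[
d(\tau)^2\le C\int_0^\tau d(\tau')^2\,d\tau'+o(1).
\]
By Gronwall's inequality and continuity, $d\to0$ uniformly on $[0,\tau_0]$. In particular $\|u_0\|\to0$, $\|u_j\|\to1$ and $\|(p-p_j)u_j\|\to0$. The localization formula for $\theta(p)$ now gives the claim.
\end{proof}

\section{Ill-posedness}\label{sect:ill}
\subsection{Proof of Theorems \ref{thm:ill}(1) and \ref{thm:growth}(1): Norm Inflation}
We first exhibit the transfer of momentum in the effective dynamics.

\begin{lem}\label{lem:transfer}
Let $s>0$, $s\ne\frac12$, and $\Lambda>1$. There are $K$ and an admissible solution of \eqref{eq:ode} on some interval $[0,\tau_0]$ such that $\Sigma(\tau)=\sum_jp_j(\tau)^{2s}$ satisfies $\Sigma(\tau_0)>\Lambda\Sigma(0)$.
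\end{lem}

\begin{proof}
For distinct $w_1,\dots,w_K\in\R$ put
\[
\Phi_j(w)=\sum_{i\ne j}\frac{\operatorname{sgn}(w_i-w_j)}{(w_i-w_j)^2}.
\]
The function
\[
\sum_{i<j}\frac1{w_j-w_i}+\sum_{j<K}(w_K-w_j)
\]
attains its minimum on $\{w_1<\dots<w_K=0\}$. At a minimizer $w$ we have $\Phi_j(w)=1$ for $j<K$. Since $\sum_j\Phi_j=0$, we also have $\Phi_K(w)=1-K$.

Fix initial momenta $p_j(0)>0$ and a sign such that $p_j(0)\pm\Phi_j(w)>0$ for all $j$. Let $z_j(0)=\pm Lw_j$ with $L$ large. Note that $|\partial_tG_t|\le t^{-2}$ and $\partial_tG_t(y)=-t^{-2}\operatorname{sgn}t+O(|y|^2t^{-4})$. Hence Lemma \ref{lem:chain} and \eqref{eq:Qp} turn \eqref{eq:ode} into
\[
\dot z_j=-c_0+O(L^{-3}),\qquad\dot p_j=\Phi_j(z)+O(L^{-4}),
\]
as long as the distances are $\gs L$ and the momenta stay in a fixed compact subset of $(0,\infty)$. By a continuity argument, the solution is admissible up to $\tau_0=L^2$, the distances change by $O(L^{-1})$, and
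\[
p_j(\tau_0)=p_j(0)\pm\Phi_j(w)+O(L^{-2}).
\]

If $s<\frac12$, take the upper sign, $p_K(0)=K$, and $p_j(0)=K^{-1/(2s)}$ for $j<K$. Then $\Sigma(0)\le K^{2s}+1$, while $\Sigma(\tau_0)\ge K-1$ for large $L$. If $s>\frac12$, take the lower sign and $p_j(0)=2$ for all $j$. Then $\Sigma(0)=4^sK$, while $\Sigma(\tau_0)\ge K^{2s}$ for large $L$. In both cases it remains to choose $K$ large.
\end{proof}

Given $\gamma\in(0,1)$, apply Lemma \ref{lem:transfer} with $\Lambda=2\gamma^{-4}$. Put
\[
A=\frac{\gamma^2}{2\Sigma(0)},\qquad\lambda=A^{\frac1{2s}}\e^{1-\frac1{2s}},\qquad\text{so that}\quad\e(\lambda/\e)^{2s}=A .
\]
Under the hypotheses of either theorem, $m_\e=m/\lambda\to0$. Let $u$ be the solution in Proposition \ref{pro:eff}, and let $U$ be given by \eqref{eq:scale}. Then
\[
\|U(t)\|_{H^s}^2=A\,\big\|(\e^2\lambda^{-2}-\e^2\Delta_x)^{s/2}u(\e^2\lambda t)\big\|^2,\qquad\e/\lambda\to0 .
\]
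The summands in \eqref{eq:data} are asymptotically orthogonal, and the $j$-th one has frequencies $\e|\xi|=p_j(0)+O(\sqrt\e)$. Therefore $\|U(0)\|_{H^s}^2\to A\Sigma(0)<\gamma^2$. Now let
\[
T=\frac{\tau_0}{\e^2\lambda}=\tau_0A^{-\frac1{2s}}\,\e^{\frac1{2s}-3}.
\]
We apply Proposition \ref{pro:eff} with $0\le\theta(p)\le|p|^{2s}$ and equality at the points $p_j(\tau_0)$. It gives
\[
\liminf_{\e\to0}\|U(T)\|_{H^s}^2\ge A\Sigma(\tau_0)>\gamma^{-2}.
\]
Thus $U$ satisfies \eqref{eq:infl} for small $\e$. If $s<\frac16$, then $T\to0$ as $\e\to0$. \qed

\subsection{Proof of Theorems \ref{thm:ill}(2) and \ref{thm:growth}(2): Generic Data}
We use a category argument; compare \cite{H14,GG17}. Weak solutions are compared with smooth ones as follows.

\begin{lem}\label{lem:ws}
Let $u$ be a weak solution on $[0,T]$ with datum $\phi$. Let $v\in C([0,T];H^1)\cap C^1([0,T];L^2)$ solve \eqref{eq:bs} with an additional source term $g$. Then
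\[
\sup_{[0,T]}\|u-v\|\le C\big(\|\phi-v(0)\|+\|g\|_{L^1_tL^2_x}\big),
\]
where $C$ depends only on upper bounds for $T$, $\|\phi\|$ and $\|v\|_{L^\infty_tH^1}$.
\end{lem}

\begin{proof}
The function $D=\|\phi\|^2+\|v\|^2-2\Re\lb u,v\rb$ dominates $\|u-v\|^2$, with equality at $t=0$. It is Lipschitz, because $\partial_tu\in L^\infty_tH^{-1}$. Since the potentials are real,
\[
\dot D\le2\big|\lb u-v,V[|u|^2-|v|^2]v\rb\big|+2\|u-v\|\|g\| .
\]
Hardy's inequality gives $\|V[\sigma]v\|\le2\|\sigma\|_{L^1}\|v\|_{H^1}$. Hence $\dot D\le CD+2\|g\|\sqrt D$, and Gronwall's inequality applies.
\end{proof}

Let $0<s<\frac16$. Denote by $\mathcal A_n$ the set of all $\phi\in H^s$ which have a weak solution on $[0,1/n]$ with $\|u(t)\|_{H^s}\le n$. By weak continuity, such a bound holds for all $t$ once it holds for almost all $t$. By Baire's theorem it suffices to show that each $\mathcal A_n$ is nowhere dense.

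Suppose that the closure of $\mathcal A_n$ contains a ball of radius $\gamma$ around some $\phi^0\in H^\infty$. We may assume that $\gamma<1/n$, and that the smooth solution $u^0$ with datum $\phi^0$ exists on $[0,\gamma]$. Take $u^1$ and $T<\gamma$ satisfying \eqref{eq:infl}, and put
\[
v_l(t,x)=u^0(t,x)+u^1(t,x-x_l),\qquad|x_l|\to\infty .
\]
These functions are bounded in $C([0,T];H^1)$, and they solve \eqref{eq:bs} up to errors which tend to zero in $L^1_tL^2_x$. Indeed, the nonlinearity is a bounded trilinear map from $H^1$ to $L^2$, and for compactly supported functions the mixed terms are $O(|x_l|^{-1})$.

Choose $\phi_l\in\mathcal A_n$ with $\|\phi_l-v_l(0)\|\to0$, and corresponding weak solutions $u_l$. By Lemma \ref{lem:ws}, $u_l(T,\cdot+x_l)$ converges weakly to $u^1(T)$. Hence $\|u^1(T)\|_{H^s}\le n<\gamma^{-1}$, a contradiction. This proves Theorem \ref{thm:ill}(2).

For Theorem \ref{thm:growth}(2), we work in the open set $\{M(\phi)<N_*\}$ and replace $[0,1/n]$ by $[0,\infty)$. Now $u^0$ is global, so the same argument applies without any restriction on $T$. \qed

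\begin{rem}
Below the critical mass, generic data in $H^s$ do have a unique global weak solution. Indeed, by Lemma \ref{lem:ws}, for every $n$ each smooth datum is the centre of an open ball whose weak solutions stay $1/n$-close in $L^2$ to the smooth solution on $[0,n]$. The data which lie in such a ball for every $n$ form a dense $G_\delta$ set. For them, smooth approximations converge in $C_tL^2$ on bounded time intervals, and the limit is the only weak solution. Theorem \ref{thm:ill}(2) therefore describes an instantaneous loss of regularity of a solution which exists, is unique and conserves mass.
\end{rem}

\section{A priori estimates}\label{sect:apriori}
\noindent
We prove Proposition \ref{pro:apriori} by the known method of estimates on frequency-dependent time intervals \cite{KTz03,KT07,CCT08}. For $s>\frac14$ it follows from \cite[Theorem 1.1]{HL14}, so we assume $\frac16<s\le\frac14$.

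In this section $\lambda,\mu,\nu\ge1$ are dyadic, $P_\lambda$ are the inhomogeneous Littlewood--Paley projections, and $u_\lambda=P_\lambda u$. The letter $\kappa$ denotes small positive constants. Let $T\le1$, and let $u\in C([0,T];H^\infty)$ solve \eqref{eq:bs} with the potential $V=P_{\le N}V[|u|^2]$, where $N\le\infty$. All bounds will be uniform in $N$.

For an interval $I\subset[0,T]$, let $\|v\|_I$ be the sum of $\sup_I\|v(t)\|$ and the $\frac43$-variation norm of the $L^2$-valued function $e^{it|D|}v(t)$ on $I$. Put
\[
R=\sup_{[0,T]}\|u(t)\|_{H^s},\qquad S=R+\sup_\lambda\ \sup_{|I|\le\lambda^{-1/3}}\lambda^s\|u_\lambda\|_I .
\]
Let $0<\alpha<1$, $q=2/\alpha$ and $r=2/(1-\alpha)$. Let $\mathcal C$ be a cube of side $\mu\ls\lambda$, with Fourier projection $P_{\mathcal C}$. The localized Strichartz estimate of Klainerman and Tataru \cite[Appendix]{KT99} reads
\[
\|e^{-it|D|}P_{\mathcal C}P_\lambda\phi\|_{L^q_tL^r_x}\ls(\mu\lambda)^{\alpha/2}\|P_{\mathcal C}P_\lambda\phi\|.
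\]
By the embedding $V^{4/3}\subset U^2$ \cite[Section 2]{HHK09}, a continuous $v$ is an $\ell^1$ combination, of size $O(\|v\|_I)$, of piecewise free waves whose data have square sum at most one. Summing over a tiling by cubes, we therefore get
\begin{equation}\label{eq:str}
\Big(\sum_{\mathcal C}\|P_{\mathcal C}v_\lambda\|_{L^q_IL^r_x}^2\Big)^{1/2}\ls(\mu\lambda)^{\alpha/2}\|v_\lambda\|_I .
\end{equation}

Let $\rho_{\mu,\nu}$ be the sum of $P_\mu(u_{\nu_1}\overline{u_{\nu_2}})$ over $\max\{\nu_1,\nu_2\}=\nu$. It vanishes unless $\nu\gs\mu$. For $s<\alpha<1$ and every $I$ we have
\begin{equation}\label{eq:bil}
\|\rho_{\mu,\nu}\|_{L^{1/\alpha}_IL^{1/(1-\alpha)}_x}\ls S^2\nu^{-2s}\mu^\alpha\min\{\mu^2|I|,\ \nu+\nu^{4/3}|I|\}^\alpha .
\end{equation}
The first bound follows from Bernstein's inequality. For the second, split $I$ into intervals of length at most $\nu^{-1/3}$. If $\nu_1\sim\nu_2$, decompose both factors into cubes of side $\mu$ and use \eqref{eq:str}, since only neighbouring cubes interact. Otherwise $\nu\sim\mu$, and \eqref{eq:str} gives the bound $S^2(\nu_1\nu_2)^{\alpha-s}$, which we sum over the lower frequency. The proof is not affected if the factors are translated in $x$.

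\begin{lem}\label{lem:short}
We have $S\ls R+T^\kappa S^3$.
\end{lem}

\begin{proof}
Let $|I|\le\lambda^{-1/3}$. We estimate the Duhamel integral of $P_\lambda(Vu)$ in the norm $\lambda^s\|\cdot\|_I$, splitting $V=\sum_\mu V_\mu$. Since $\|V_1\|_{W^{1,\infty}}\ls R^2$, the term $\mu=1$ contributes $O(\lambda^{-1/3}R^3)$.

Let $1<\mu\ll\lambda$ and put $A_\nu=\min\{\mu^2\lambda^{-1/3},\nu+\nu^{4/3}\lambda^{-1/3}\}$. Consider a partition $(I_l)$ of $I$, free waves $v^l$ of unit norm and frequency $\lambda$, and $\lambda'\sim\lambda$. The proof of \eqref{eq:bil} and Minkowski's inequality give
\[
\Big(\sum_l\|P_\mu(u_{\lambda'}\overline{v^l})\|_{L^2(I_l\times\R^3)}^4\Big)^{1/4}\ls S\lambda^{-s}(\mu A_\lambda)^{1/2}.
\]
The norms $\|V_\mu\|_{L^2(I_l\times\R^3)}$ are square summable, and $\frac12+\frac14=\frac34$. So by duality and \eqref{eq:bil}, the density $\rho_{\mu,\nu}$ contributes
\[
O\big(S^3\mu^{-1}\nu^{-2s}(A_\nu A_\lambda)^{1/2}\big).
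\]
For $\nu\le\lambda$ we have $A_\nu A_\lambda\ls\nu\mu^2\lambda^{-1/3}$. For $\nu\ge\lambda$ we bound both minima by geometric means and get $A_\nu A_\lambda\ls\mu^2\nu^{2/3}$. In either case the contribution is $O(S^3\max\{\nu,\lambda\}^{1/3-2s})$. Since $s>\frac16$, the sum over $\mu$ and $\nu$ is $O(\lambda^{-\kappa}S^3)$.

For $\mu\gs\lambda$, $\mu>1$, the estimates \eqref{eq:bil} and \eqref{eq:str} give
\[
\|V_\mu\|_{L^2(I\times\R^3)}\ls S^2\mu^{-1}\lambda^{-1/6},\qquad\|P_{\ls\mu}u\|_{L^4(I\times\R^3)}\ls S\mu^{1/2-s}(\mu/\lambda)^{1/12}.
\]
The product lies in $L^{4/3}$, and the dual Strichartz estimate on each $I_l$ costs a factor $\lambda^{1/2}$. So these terms contribute $O(\lambda^{-1/6}S^3)$ in total.

The Duhamel integral is thus $O(\lambda^{-\kappa}S^3)$. By Hardy's inequality it is also $O(T\lambda^{1+s}R^3)$, and hence it is $O(T^\kappa S^3)$. The bounded operator $\sqrt{-\Delta+m^2}-|D|$ adds only $O(R)$.
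\end{proof}

\begin{lem}\label{lem:energy}
We have $R^2\le\|u(0)\|_{H^s}^2+CT^\kappa S^4$.
\end{lem}

\begin{proof}
The increment of $\|u\|_{H^s}^2$ is the time integral of $\lb u,i[\lb D\rb^{2s},V]u\rb$. The part $V_1$ contributes $O(TR^4)$. For $\mu>1$, consider the term in which $V$ is generated by $\rho_{\mu,\nu}$ and the larger of the two outer frequencies is $\lambda\gs\mu$. If $\mu\ll\lambda$, we apply the mean value theorem to $V_\mu$ in the kernel of the commutator. If $\mu\sim\lambda$, we treat its two halves separately. In both cases the term is $\mu^{-2}\cdot\mu\lambda^{2s-1}$ times an integrable superposition of integrals of the form $\iint\rho_{\mu,\nu}\rho_{\mu,\lambda}\,dx\,dt$, with translated factors.

Choose $\frac14<\alpha<\frac32s$. We apply \eqref{eq:bil} with $\alpha$ to the first density and with $1-\alpha$ to the second. This bounds the term by a constant times
\[
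S^4\mu^{-1}\lambda^{-1}\nu^{-2s}(\mu\nu^{4/3})^\alpha(\mu\lambda^{4/3})^{1-\alpha}=S^4\lambda^{\frac13-\frac{4\alpha}3}\nu^{\frac{4\alpha}3-2s}\le S^4(\lambda\nu)^{-\kappa}.
\]
By Bernstein's inequality it is also $O(T(\lambda\nu)^CS^4)$. We take a suitable geometric mean and sum over $\mu\ls\lambda,\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:apriori}]
For smooth $u$, the quantity $S$ is continuous in $T$, and its limit as $T\to0$ is $O(\|u(0)\|_{H^s})$. Lemmas \ref{lem:short} and \ref{lem:energy} and a continuity argument therefore give $S\ls\|u(0)\|_{H^s}$ for $T\le T(A)$. For $N=\infty$ this is the bound for smooth solutions.

For $N<\infty$, the mass controls all derivatives of $V$. Hence the solution $u^N$ with datum $P_{\le N}\phi$ is global and smooth. The family $(u^N)$ is bounded in $L^\infty_tH^s\cap W^{1,\infty}_tH^{-1}$ on $[0,T]$, so a subsequence converges in $C([0,T];L^2_{loc})$. The densities are bounded in $L^1$ and converge in $L^1_{loc}$. Consequently the potentials converge in $L^2_{loc}$, and the limit is a weak solution with the asserted bound.
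\end{proof}

\begin{thebibliography}{99}
\bibitem{C26} X.~Chen, \emph{Infinite cascades for the cubic nonlinear half-wave equation on the line}, arXiv:2609.27813.
\bibitem{CCT03} M.~Christ, J.~Colliander, T.~Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.
\bibitem{CCT08} M.~Christ, J.~Colliander, T.~Tao, \emph{A priori bounds and weak solutions for the nonlinear Schr\"odinger equation in Sobolev spaces of negative order}, J. Funct. Anal. 254 (2008).
\bibitem{CKSTT10} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010).
\bibitem{ES07} A.~Elgart, B.~Schlein, \emph{Mean field dynamics of boson stars}, Comm. Pure Appl. Math. 60 (2007).
\bibitem{FLZ26} S.~Fan, G.-D.~Li, J.~Zhang, \emph{Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation}, arXiv:2611.02980.
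\bibitem{FJL07a} J.~Fr\"ohlich, B.~L.~G.~Jonsson, E.~Lenzmann, \emph{Boson stars as solitary waves}, Comm. Math. Phys. 274 (2007).
\bibitem{FJL07b} J.~Fr\"ohlich, B.~L.~G.~Jonsson, E.~Lenzmann, \emph{Effective dynamics for boson stars}, Nonlinearity 20 (2007).
\bibitem{GG17} P.~G\'erard, S.~Grellier, \emph{The cubic Szeg\H{o} equation and Hankel operators}, Ast\'erisque 389 (2017).
\bibitem{GLPR18} P.~G\'erard, E.~Lenzmann, O.~Pocovnicu, P.~Rapha\"el, \emph{A two-soliton with transient turbulent regime for the cubic half-wave equation on the real line}, Ann. PDE 4 (2018).
\bibitem{HHK09} M.~Hadac, S.~Herr, H.~Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{H14} Z.~Hani, \emph{Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. 211 (2014).
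\bibitem{HL14} S.~Herr, E.~Lenzmann, \emph{The Boson star equation with initial data of low regularity}, Nonlinear Anal. 97 (2014); arXiv:1305.6392.
\bibitem{K50} T.~Kato, \emph{On the adiabatic theorem of quantum mechanics}, J. Phys. Soc. Japan 5 (1950).
\bibitem{KT99} S.~Klainerman, D.~Tataru, \emph{On the optimal local regularity for Yang--Mills equations in $\R^{4+1}$}, J. Amer. Math. Soc. 12 (1999).
\bibitem{KT07} H.~Koch, D.~Tataru, \emph{A priori bounds for the 1D cubic NLS in negative Sobolev spaces}, Int. Math. Res. Not. (2007).
\bibitem{KTz03} H.~Koch, N.~Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003).
\bibitem{KMR09} J.~Krieger, Y.~Martel, P.~Rapha\"el, \emph{Two-soliton solutions to the three-dimensional gravitational Hartree equation}, Comm. Pure Appl. Math. 62 (2009).
\bibitem{L07} E.~Lenzmann, \emph{Well-posedness for semi-relativistic Hartree equations of critical type}, Math. Phys. Anal. Geom. 10 (2007).
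\bibitem{Li77} E.~H.~Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Studies in Appl. Math. 57 (1977).
\bibitem{LY87} E.~H.~Lieb, H.-T.~Yau, \emph{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}, Comm. Math. Phys. 112 (1987).
\bibitem{L93} H.~Lindblad, \emph{A sharp counterexample to the local existence of low-regularity solutions to nonlinear wave equations}, Duke Math. J. 72 (1993).
\bibitem{MMT02} Y.~Martel, F.~Merle, T.-P.~Tsai, \emph{Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations}, Comm. Math. Phys. 231 (2002).
\bibitem{MVS13} V.~Moroz, J.~Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. 265 (2013).
\bibitem{P14} F.~Pusateri, \emph{Modified scattering for the boson star equation}, Comm. Math. Phys. 332 (2014).
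\bibitem{XZZ26} J.~Xia, C.~Zhang, X.~Zhang, \emph{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}, arXiv:2611.05138.
\bibitem{Z12} M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
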